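# Cutoff for noisy cancellative and additive particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle system on $\{0,1\}^S$ is *cancellative* if its local updates are linear modulo 2, and *additive* if they preserve unions. The voter model is both. We add independent rerandomization of the sites and show that, however strong the interaction, every such system with bounded rates on a transitive network has cutoff with a window of order 1, from every initial state. No reversibility, weak dependence or growth condition is assumed. The proof rests on a general criterion: the window is bounded if the transition kernel is a mixture of kernels that are unlikely to depend on any given site. For cancellative systems we verify this by counting dimensions. On the torus $(\mathbb Z/n\mathbb Z)^d$, we locate the cutoff of every finite range cancellative system at $\frac{d}{2\gamma}\log n$, where $\gamma$ is the decay rate of its killed dual.

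## 1. Introduction

Let $S$ be a finite set and regard $\Omega=\{0,1\}^S$ as a vector space over $\mathbb F_2$. A *move* is a map $m:\Omega\to\Omega$ together with a nonempty set $S(m)$ of sites, said to be *involved* in $m$. The map changes only the coordinates in $S(m)$, and their new values depend only on their old values. A *mechanism* $(S,q)$ assigns rates $q(m)$ to finitely many moves. We put
$$
k:=\max_m|S(m)|,\qquad q_{\max}:=\max_{x\in S}\sum_{m:\,x\in S(m)}q(m).
$$
In the associated *noisy system* $\{\eta_t\}_{t\ge0}$, each move $m$ is applied at rate $q(m)$, and each site is *rerandomized* at rate 1, meaning that its value is replaced by a fresh fair bit. Since $q_{\max}$ may be any constant, the noise may be arbitrarily weak compared with the interaction. The mechanism is *transitive* if the permutations of $S$ preserving $q$ act transitively.

Following Griffeath [9], we call the mechanism

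- *cancellative* if $m(\eta+\zeta)=m(\eta)+m(\zeta)$ for all moves $m$;
- *additive* if $m(\eta\vee\zeta)=m(\eta)\vee m(\zeta)$ and $m(0)=0$ for all moves $m$.

These are the two classical families of particle systems with a dual. Both contain the voter model and symmetric exclusion. The additive family also contains the contact process and the biased voter model. The cancellative family contains branching annihilating random walks, the threshold voter model [4], and the neutral Neuhauser–Pacala, affine and rebellious voter models [18]. In general the noisy system is not reversible and its stationary distribution is not known explicitly.

Write $\mu^\eta_t$ for the law of $\eta_t$ started from $\eta$, and $\mu_\infty$ for the stationary distribution. Let
$$
\Delta(t,\eta):=\|\mu^\eta_t-\mu_\infty\|_{\rm TV},\qquad t_{\rm mix}(\varepsilon,\eta):=\inf\{t\ge 0:\Delta(t,\eta)\le\varepsilon\},
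$$
and let $\Delta(t)$ and $t_{\rm mix}(\varepsilon)$ be the maxima of these over $\eta$. Our main result is that cutoff is universal in both families.

**Theorem 1.** *Let $(S^n,q^n)$ be transitive mechanisms, each cancellative or additive, with $|S^n|\to\infty$ and with $k$ and $q_{\max}$ bounded. Fix $\varepsilon\in(0,\frac12)$. Then for all $n$ and all $\eta$,*
$$
t_{\rm mix}(\varepsilon,\eta)-t_{\rm mix}(1-\varepsilon,\eta)\le 6\log\frac{7k(1+q_{\max})}{\varepsilon},\tag{1.1}
$$
*while*
$$
\lim_{n\to\infty}\ \min_\eta\, t_{\rm mix}(1-\varepsilon,\eta)=\infty.\tag{1.2}
$$
*Thus there is cutoff with a window of order 1, both from the worst initial state and from any sequence of initial states. Moreover,*
$$
\frac{\log|S^n|}{2(1+q_{\max})}-O(1)\le t_{\rm mix}(\varepsilon)\le c\log|S^n|+O(1),\tag{1.3}
$$
*with $c=\frac12$ in the cancellative case and $c=2$ in the additive case.*

**Remark.** Linearity need not be exact. We will see that (1.1) and (1.2) hold for affine moves at any bounded rates together with *arbitrary* further moves, provided that the latter involve each site at total rate at most $1/(2k)$.

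Cox, Peres and Steif [5] proved worst-case cutoff for the noisy voter model at time $\frac12\log|S|$, with a bounded window, when the voting kernel has bounded rates and an almost uniform stationary distribution. Caddeo and Lubetzky [3] treated arbitrary initial states for that model on graphs of subexponential growth. Both arguments use the fact that a voter has a single ancestor at each earlier time.

For the Ising model, Lubetzky and Sly proved cutoff on tori [11, 12], and on all bounded degree graphs at high enough temperature [13]. Sly and Yang [17] have adapted their information percolation method to the Potts model. Pedrotti and Salez [15] bound the window of a Markov process by a Poincaré constant for the laws $\mu_t^\eta$, and control that constant under a curvature assumption.

Coupling and percolation arguments require that disagreements between two copies driven by the same updates die out. This can fail in Theorem 1. Suppose, for example, that each site adds the value of a neighbor to its own, modulo 2, at a high rate. The disagreements then form an annihilating branching process with a small death rate, which survives on $\mathbb Z^d$ [2]. The system forgets its initial state for a different reason: a change in that state can be cancelled by changing the fresh bits supplied later. We use linear algebra to measure how fast this happens.

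On tori we can also locate the cutoff. Fix finitely many linear moves on $\mathbb Z^d$, with rates, and apply all their translates. For finite $B\subset\mathbb Z^d$, let $\eta(B):=\sum_{x\in B}\eta(x)$ modulo 2. The *killed dual* is the chain on finite sets which is killed at rate $|B|$ and which, at rate $q(m)$, jumps from $B$ to the set $m^*B$ defined by $\eta(m^*B)=(m(\eta))(B)$. It *survives* to time $t$ if it is then unkilled and nonempty.

Let $\alpha(B,t)$ be the survival probability from $B$, and let $\alpha(t):=\sup_B\alpha(B,t)$. This function is submultiplicative and lies between $e^{-(1+q_{\max})t}$ and $e^{-t}$. Hence
$$
\gamma:=-\lim_{t\to\infty}\frac{\log\alpha(t)}t\in[1,1+q_{\max}]
$$
exists, and $\alpha(t)\ge e^{-\gamma t}$ for all $t$.

**Theorem 2.** *For every such mechanism, the noisy system on $(\mathbb Z/n\mathbb Z)^d$ satisfies, for each $\varepsilon\in(0,1)$,*
$$
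t_{\rm mix}(\varepsilon)=\frac{d}{2\gamma}\,\log n\;(1+o(1)).
$$

For the voter model $\gamma=1$, in agreement with [5]. We do not identify the location of the cutoff on general transitive networks.

Section 2 collects notation and standard facts. Section 3 proves a more detailed statement, Theorem 3, whose first part is a cutoff criterion for arbitrary mechanisms, and deduces Theorem 1. The torus is treated in Section 4.

## 2. Background

Throughout, $N:=|S|$, $\Lambda:=k(1+q_{\max})$, $P_t$ is the semigroup of the noisy system, and $e_x$ is the configuration with a single 1 at $x$.

We construct the system from independent Poisson processes of *marks*, one for each move and one for the rerandomizations of each site. When convenient, we regard rerandomization of $x$ as two moves, setting $x$ to 0 and to 1, each of rate $\frac12$. Sums $\sum'_m$ include these moves. In all, each site is involved in marks at rate at most $1+q_{\max}$.

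The *influence set* $I_s(B)$ starts from $B\subset S$ and, at each mark $m$ which involves one of its sites, is enlarged by $S(m)$. Two copies which use the same marks and fresh bits, and initially agree off $B$, agree off $I_s(B)$ at time $s$. Since $\frac{d}{ds}\mathbb E|I_s(B)|\le\Lambda\,\mathbb E|I_s(B)|$,
$$
\mathbb E|I_s(B)|\le|B|e^{\Lambda s}.\tag{2.1}
$$

Put $\nabla_mg:=g\circ m-g$. Differentiating $s\mapsto\mu_s^\eta\big((P_{t+u-s}f)^2\big)$ gives the standard identity
$$
\operatorname{Var}_{\mu^\eta_t}(P_uf)=\int_0^t{\sum_m}'q(m)\,\mathbb E_\eta\big[(\nabla_mP_{t+u-s}f(\eta_s))^2\big]\,ds.\tag{2.2}
$$

For probability measures $\nu,\nu'$ and any function $g$,
$$
\big(1-\|\nu-\nu'\|_{\rm TV}\big)^{1/2}\,|\nu(g)-\nu'(g)|\le\sqrt{\operatorname{Var}_\nu g}+\sqrt{\operatorname{Var}_{\nu'}g}.\tag{2.3}
$$
This is the triangle inequality in $L^2(\nu\wedge\nu')$ for $g-\nu(g)$ and $g-\nu'(g)$.

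Finally, let $H(\cdot\,|\,\cdot)$ denote relative entropy. Pinsker's inequality states that $\|\nu-\nu'\|_{\rm TV}^2\le\frac12H(\nu|\nu')$. If $\pi$ is uniform on $\Omega$ and $T_s$ is the semigroup of the rerandomizations alone, then the logarithmic Sobolev inequality for the hypercube (see [6]) gives
$$
H(\nu T_s|\pi)\le e^{-2s}H(\nu|\pi).\tag{2.4}
$$

## 3. Proof of Theorem 1

For a Markov kernel $K$ on $\Omega$, let
$$
\Sigma(K):=\{x:K(\eta+e_x,\cdot)\neq K(\eta,\cdot)\text{ for some }\eta\}
$$
be the set of sites on which $K$ depends. Define the *revealment* at time $u$ by
$$
r(u):=\inf\Big\{\max_x\mathbb P(x\in\Sigma(K)):\ K\text{ a random kernel with }\mathbb EK=P_u\Big\}.
$$
If $K$ is the random map determined by all the marks and fresh bits, then $\Sigma(K)$ is the update support of Lubetzky and Sly [11]. It will be essential that $K$ may instead average over some of the randomness.

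**Theorem 3.** (i) *For an arbitrary mechanism, let $\rho(u):=2ek\sum_{j\ge0}r\big(u+\frac{j}{2\Lambda}\big)$. Then for all $\eta$, $t$, $u$ and $f$,*
$$
\operatorname{Var}_{\mu_t^\eta}(P_uf)\le\rho(u)\operatorname{Var}_{\mu^\eta_{t+u}}(f)\tag{3.1}
$$
*and*
$$
\Delta(t+u,\eta)^2\,\big(1-\Delta(t,\eta)\big)\le\rho(u).\tag{3.2}
$$

(ii) *Suppose that the mechanism is transitive, and that either* (a) *each site is involved in nonaffine moves at total rate at most $1/(2k)$, or* (b) *the mechanism is additive. Then*
$$
r(u)\le9\Lambda e^{-u/2}\qquad\text{and}\qquad\Delta(u)\le Ne^{-u/2}.
$$

(iii) *If all moves are affine, then $\Delta(t)\le\sqrt{2N}\,e^{-t}$, with no assumption on symmetry or rates.*

### 3.1. Proof of Theorem 3(i)

The Cauchy–Schwarz step below is modeled on the revealment inequality of Schramm and Steif [16]. The passage from a variance bound like (3.1) to a window bound is due to Pedrotti and Salez [15], who obtain the variance bound from a Poincaré inequality.

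*Proof.* Let $T:=t+u$ and $g_s:=P_{T-s}f$. We bound the part of the integral (2.2) coming from an interval $(a,b]\subset(0,t]$ with $b-a\le1/(2\Lambda)$. Let $K$ be a random kernel, independent of everything else, with $\mathbb EK=P_{T-b}$, and put $r:=\max_x\mathbb P(x\in\Sigma(K))$.

On $(a,b]$, construct the process as follows. Each move, including the two that make up a rerandomization, is *proposed* at rate $2q(m)$. Each proposal is accepted or rejected by a fair coin. For $s\in[a,b]$, let $Q_s$ be the kernel from time $s$ to time $b$ given the proposals in $(s,b]$ but not their coins. Put $G_s:=Q_sKf$. Then $\mathbb EG_s=g_s$, and $G_s$ is independent of $\eta_s$.

The function $\nabla_mG_s$ vanishes identically unless the influence set of $S(m)$, under the proposals in $(s,b]$, meets $\Sigma(K)$. By (2.1) with doubled rates, this has probability at most $ekr$. By Cauchy–Schwarz, for every $\zeta$,
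$$
(\nabla_mg_s(\zeta))^2\le ekr\;\mathbb E\big[(\nabla_mG_s(\zeta))^2\big].\tag{3.3}
$$

Given $\eta_a$, $K$ and the proposals, the process $G_s(\eta_s)$ is a martingale with final value $Kf(\eta_b)$. It changes only at proposals, and at a proposal of $m$ at time $s$ it jumps by $\pm\frac12\nabla_mG_s(\eta_{s-})$. The expected sum of the squared jumps is therefore at most $\operatorname{Var}(Kf(\eta_b))$. A sample from $K(\eta_b,\cdot)$ has unconditional law $\mu^\eta_T$, so $\operatorname{Var}(Kf(\eta_b))\le\operatorname{Var}_{\mu_T^\eta}(f)$.

Neither $G_s$ nor $\eta_{s-}$ depends on the proposal at time $s$. Hence the Mecke formula [10, Theorem 4.1] allows us to replace the sum over proposals by an integral against their intensity:
$$
\int_a^b{\sum_m}'2q(m)\cdot\frac14\,\mathbb E\big[(\nabla_mG_s(\eta_s))^2\big]\,ds\le\operatorname{Var}_{\mu^\eta_T}(f).\tag{3.4}
$$

Combine (3.3) and (3.4), and take the infimum over $K$. The interval $(a,b]$ contributes at most $2ek\,r(T-b)\operatorname{Var}_{\mu_T^\eta}(f)$ to (2.2). Summing over the intervals with right endpoints $b=t-j/(2\Lambda)$ proves (3.1). Letting $t\to\infty$ shows that (3.1) also holds with $\mu_\infty$ on both sides.

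Now let $f$ be an indicator function with $\mu^\eta_{t+u}(f)-\mu_\infty(f)=\Delta(t+u,\eta)$. Then $P_uf$ has variance at most $\rho(u)/4$ under both $\mu_t^\eta$ and $\mu_\infty$. Applying (2.3) to $g=P_uf$ gives (3.2). ∎

### 3.2. Proof of Theorem 3(ii)

We track the number of linear forms of the initial state on which the kernel depends. Each site in $\Sigma(K)$ reduces this number at rate 1, so $\Sigma(K)$ cannot stay large for long. The same accounting underlies the area theorem for erasure channels [1].

*Proof.* In each case we construct random kernels $K_u$ with $\mathbb EK_u=P_u$, together with nonnegative functions $a$ and $b$ such that $\mathbb E|\Sigma(K_u)|\le a(u)$, $\mathbb P(\Sigma(K_u)\ne\emptyset)\le b(u)$, and
$$
a(0)=b(0)=N,\qquad b\le a,\qquad b'\le-\tfrac12a,\qquad a'\le\Lambda a.\tag{3.5}
$$

*Case* (a). Let $K_u$ be the kernel from time $-u$ to time 0, given the marks but *not* the fresh bits. As $u$ increases, $K_u$ is a Markov chain started from the identity. It jumps from $K$ to $mK$ at rate $q(m)$ and to $R_xK$ at rate 1, where
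$$
mK(\eta,\cdot):=K(m(\eta),\cdot),\qquad R_xK(\eta,\cdot):=\tfrac12K(\eta,\cdot)+\tfrac12K(\eta+e_x,\cdot).
$$
Consider the subspace
$$
W(K):=\{v\in\Omega:K(\eta+v,\cdot)=K(\eta,\cdot)\text{ for all }\eta\},
$$
and let $D(K)$ be its codimension. We have $e_x\in W(K)$ exactly when $x\notin\Sigma(K)$, so $D(K)\le|\Sigma(K)|$. The jumps have the following effects.

1. $W(R_xK)$ contains $W(K)$ and $e_x$. So neither $\Sigma$ nor $D$ increases, and $D$ drops by at least 1 if $x\in\Sigma(K)$.
2. If $S(m)$ misses $\Sigma(K)$, then $mK=K$. In any case $\Sigma(mK)\subset\Sigma(K)\cup S(m)$.
3. If $m$ is affine with linear part $M$, then $W(mK)$ contains the preimage $M^{-1}W(K)$. So $D(mK)\le D(K)$.
4. For any $m$, $W(mK)$ contains the vectors of $W(K)$ that vanish on $S(m)$. So $D(mK)\le D(K)+k$.

Let $a(u):=\mathbb E|\Sigma(K_u)|$ and $b(u):=\mathbb ED(K_u)$. Items 1 and 2 give $a'\le\Lambda a$. Nonaffine moves meeting $\Sigma(K)$ have total rate at most $|\Sigma(K)|/(2k)$, so items 1–4 give $b'\le-a+\frac12a$. Thus (3.5) holds.

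*Case* (b). Let $K_u$ be the map from time $-u$ to time 0, given the marks and the fresh bits. Its coordinate $y$ is either $\max_{x\in\xi_y}\eta(x)$ for a nonempty set $\xi_y$, or a constant, in which case we put $\xi_y:=\emptyset$. Then $\Sigma(K_u)=\bigcup_y\xi_y$.

As $u$ increases, an empty $\xi_y$ stays empty. A mark changes $\xi_y$ only if it involves a site of $\xi_y$, and then adds at most $k$ sites. Setting a site of $\xi_y$ to 1, which happens at rate $\frac12|\xi_y|$, empties it. So (3.5) holds with $a:=\sum_y\mathbb E|\xi_y|$ and $b:=\sum_y\mathbb P(\xi_y\neq\emptyset)$.

*Conclusion.* From (3.5) we get $b(u)\le Ne^{-u/2}$. All rows of $K_u$ are equal when $\Sigma(K_u)=\emptyset$, so $\Delta(u)\le Ne^{-u/2}$.

Also $\int_s^\infty a\le2b(s)$, and $a(u)\le e\,a(s)$ for $u-1/\Lambda\le s\le u$. Hence, for $u\ge1/\Lambda$,
$$
a(u)\le e\Lambda\int_{u-1/\Lambda}^ua(s)\,ds\le2e\Lambda\,b(u-1/\Lambda)\le9\Lambda Ne^{-u/2}.
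$$
For $u<1/\Lambda$ the same bound follows from $a(u)\le eN$. By transitivity, $\mathbb P(x\in\Sigma(K_u))$ does not depend on $x$, so it is at most $a(u)/N$. ∎

### 3.3. Proof of Theorem 3(iii)

For the voter model, a bound of this order was proved in [5] using the comparison of noisy trees from [7]. Here we use contraction of information, in the spirit of Evans and Schulman [8], and build the kernel backward in time.

*Proof.* Condition on the moves in $[0,t]$, but not on the rerandomizations. The resulting kernel is a product $T_{s_0}m_1T_{s_1}\cdots m_jT_{s_j}$ with $\sum_is_i=t$.

For any product $K$ of this type, $K(\eta,\cdot)$ is the law of $M\eta+Z$, with $M$ linear and the law of $Z$ not depending on $\eta$. The measure $\pi K$ is invariant under translation by $M\eta$, so
$$
C(K):=H\big(K(\eta,\cdot)\,|\,\pi K\big)
$$
does not depend on $\eta$. If $X$ has any law and $Y$ has law $K(X,\cdot)$ given $X$, the mutual information therefore satisfies $I(X;Y)\le C(K)$, with equality when $X$ is uniform. In particular $C(mK)\le C(K)$.

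Next let $X$ be uniform, obtain $X'$ from $X$ by $T_s$, and obtain $Y$ from $X'$ by $K$. By reversibility of $T_s$, the law of $X$ given $Y$ is obtained by applying $T_s$ to the law of $X'$ given $Y$. So (2.4) gives $I(X;Y)\le e^{-2s}I(X';Y)$, that is, $C(T_sK)\le e^{-2s}C(K)$.

The identity kernel has $C=N\log2$, so the whole product has $C\le Ne^{-2t}$. By Pinsker's inequality, any two of its rows are within $\sqrt{2N}e^{-t}$ in total variation. Averaging over the moves completes the proof. ∎

### 3.4. Deduction of Theorem 1

*Proof.* By Theorem 3(ii),
$$
\rho(u)\le18ek\Lambda(1+4\Lambda)e^{-u/2}\le250\Lambda^3e^{-u/2}.
$$
Take $t=t_{\rm mix}(1-\varepsilon,\eta)$ and $u=6\log(7\Lambda/\varepsilon)$. Then $\rho(u)\le\varepsilon^3$, and (3.2) gives (1.1). The upper bounds in (1.3) follow from Theorem 3(iii) and (ii).

For the lower bounds, let $F$ be a function which changes by at most 1 when one site is flipped. By (2.1), $|\nabla_mP_sF|\le ke^{\Lambda s}$. Fix $u_0$ with $\rho(u_0)\le\frac12$. By (2.2), $\operatorname{Var}_{\mu^\zeta_v}F\le CN$ for all $\zeta$ and all $v\le u_0$, where $C$ does not depend on $n$. For $t>u_0$, conditioning on $\eta_{t-u_0}$ and using (3.1) gives
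$$
\operatorname{Var}_{\mu_t^\eta}F\le CN+\tfrac12\operatorname{Var}_{\mu_t^\eta}F.
$$
So the variance is at most $2CN$ at all times and in equilibrium. By (2.3),
$$
\big(1-\Delta(t,\eta)\big)\big(\mu_t^\eta(F)-\mu_\infty(F)\big)^2\le8CN.\tag{3.6}
$$

*Lower bound in* (1.3). Let $F$ count the 1's. A given site is involved in no mark before time $t$ with probability at least $p:=e^{-(1+q_{\max})t}$. In the additive case, monotonicity shows that the means of $F(\eta_t)$ from all 1's and from all 0's differ by at least $Np$.

In the cancellative case, given the marks, $\eta_t(x)$ is a linear form in $\eta_0$ and the fresh bits. From a uniform start it is a fair bit unless this form is zero. From all 0's it is a fair bit or 0, and it is 0 if the form is zero or no mark involves $x$. So the two means differ by at least $Np/2$.

In both cases some $\eta$ has $|\mu_t^\eta(F)-\mu_\infty(F)|\ge Np/4$. Then (3.6) gives $1-\Delta(t)\le128C/(Np^2)$, which is the required bound.

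*Proof of* (1.2). If (1.2) fails, then along a subsequence there are states $\eta^n$ and a fixed $T$ with $\Delta(T,\eta^n)\le1-\varepsilon$. Let $F_n$ count the sites agreeing with $\eta^n$, and put
$$
h_n(s):=\frac{\mu_s^{\eta^n}(F_n)-\mu_\infty(F_n)}{N}.
$$
By (3.6), $h_n(s)\to0$ for all $s\ge T$. In equilibrium, the last mark involving a given site is a rerandomization with probability at least $1/(1+q_{\max})$. Hence $h_n(0)\ge1/(2+2q_{\max})$.

Let $L$ be the generator. If $f$ depends on at most $ik$ sites, then $Lf$ is a combination of functions $\nabla_mf$, each depending on at most $(i+1)k$ sites, with total weight at most $i\Lambda$. By induction,
$$
|h_n^{(j)}(s)|\le j!\,(2\Lambda)^j\qquad\text{for all }j\text{ and }s.
$$
By the Arzelà–Ascoli theorem, a further subsequence converges to a function $h$ on $[0,\infty)$ which obeys bounds of the same form and is therefore real analytic. But $h$ vanishes on $[T,\infty)$ while $h(0)>0$, a contradiction. ∎

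The proofs of (1.1) and (1.2) used only parts (i) and (ii) of Theorem 3. This justifies the remark after Theorem 1.

**Remark.** Theorem 3(i) needs no symmetry. For the voter model, if a stationary distribution of the voting kernel has ratio of largest to smallest mass at most $A$, then the expected number of unkilled ancestral lines at a given site at time $u$ is at most $Ae^{-u}$. So $r(u)\le Ae^{-u}$, and the bounded window of [5] holds from every initial state.

## 4. The torus and the proof of Theorem 2

Put $\ell:=\log n$, and measure distances in the supremum norm. Constants may depend on the mechanism, $n$ is large, and all time intervals have length at most $(d+1)\ell$.

A *chain* is a sequence of marks at increasing times in which consecutive marks share a site. In a time interval of length $\tau$, the expected number of chains of $j$ marks whose first mark involves a given site $x$ is at most $(\Lambda\tau)^j/j!$. The same holds for the last mark. So there is $w=C\ell$ such that, with probability at least $1-n^{-10d}$, all chains beginning or ending at $x$ stay within distance $w$ of $x$. Call the marks *slow* if this holds for every $x$. We record two consequences.

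**(A)** If $B$ has diameter at most $\ell^3$, the survival probability $\alpha_n(B,t)$ of the killed dual on the torus is within $n^{-9d}$ of $\alpha(B,t)$.

**(B)** If sets $B_i$ are at mutual distance greater than $3w$ and $\eta_0$ has independent coordinates, then the joint law of the restrictions $\eta_t|_{B_i}$ is within $2n^{-9d}$ of the product of their laws.

For (A), use the same marks near $B$ on the torus and on $\mathbb Z^d$. For (B), recompute $\eta_t|_{B_i}$ using only the marks within distance $w$ of $B_i$. The results are independent, and the $i$th is wrong with probability at most $|B_i|n^{-10d}$.

Running the dual backward through the marks, and killing it when it meets a rerandomization, gives the usual duality relation
$$
\mathbb E_\eta(-1)^{\eta_t(B)}=\mathbb E_B\big[(-1)^{\eta(B_t)};\ \text{not killed by time }t\big],\tag{4.1}
$$
where $B_t$ is the state of the dual. The left side therefore changes by at most $2\alpha_n(B,t)$ when $\eta$ is changed. Its values from all 0's and from a uniform start differ by exactly $\alpha_n(B,t)$.

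*Proof of Theorem 2.* By Theorem 1 it suffices to treat $\varepsilon=\frac14$. Fix a small $\delta>0$.

*Lower bound.* Let $t:=(\frac d{2\gamma}-\delta)\ell$, and choose $B\subset\mathbb Z^d$ with
$$
\alpha(B,t)\ge\tfrac12e^{-\gamma t}=\tfrac12n^{-d/2+\gamma\delta}.
$$
The dual is killed if, in the first unit of time, some site of $B$ is rerandomized and is involved in no move. These events are independent for sites a fixed distance apart. So $\alpha(B,t)\le e^{-c|B|}$, and $|B|\le C\ell$.

Split $B$ into components by joining points within distance $2w$. Each component has diameter at most $\ell^3$. Outside an event of probability $|B|n^{-10d}$, the duals of the components remain disjoint, and then $B$ survives only if some component does. By (A), some component $B'$ has $\alpha_n(B',t)\ge n^{-d/2+\gamma\delta/2}$.

Place $M\ge(n/\ell^4)^d$ translates $B_i$ of $B'$ on the torus at mutual distance greater than $3w$, and consider $\sum_i(-1)^{\eta_t(B_i)}$. Its means from all 0's and from a uniform start differ by $M\alpha_n(B',t)$, which is much larger than $\sqrt M$. By (B) we may treat the terms as independent, so that the variances are at most $M$. By (2.3), the total variation distance between the two laws tends to 1. Hence $\Delta(t)\ge\frac12-o(1)$.

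*Upper bound.* Let $t:=(\frac d{2\gamma}+\delta)\ell$. Run the system for time $t$, and then apply an independent copy of the kernel $K_{2\delta\ell}$ from Case (a) of Section 3.2. By Lemma 4 below, with probability tending to 1 this kernel depends on $\eta_t$ only through vectors $Y_1,\dots,Y_M$, where $M\le n^d$. Each $Y_i$ lists at most $k_0$ linearly independent linear forms of $\eta_t|_{B_i}$. The sets $B_i$ have diameter at most $\ell^3$ and mutual distance greater than $3w$.

Condition on such a kernel, and let $p_i$ and $p_i'$ be the laws of $Y_i$ from two initial states. By (4.1), (A) and Fourier inversion,
$$
\max_y|p_i(y)-p_i'(y)|\le2\big(\alpha(t)+n^{-9d}\big)=o(n^{-d/2}).
$$

We also have $\min_yp_i'(y)\ge c>0$, with $c$ independent of $n$ and $i$. Indeed, there are at most $k_0$ sites such that $Y_i$ is a bijective function of their values when all other values are fixed. With probability bounded below, in the last unit of time before $t$ each of these sites is rerandomized and is involved in no move. On that event $Y_i$ is uniform.

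It follows that
$$
\sum_iH(p_i|p_i')\le\sum_i\sum_y\frac{(p_i(y)-p_i'(y))^2}{p_i'(y)}=o(1),
$$
uniformly in the kernel and the initial states. Pinsker's inequality and (B) now give $\Delta(t+2\delta\ell)\to0$. Since $\delta$ is arbitrary, the theorem follows. ∎

The reduction to sparse clusters, and then to clusters of bounded size, follows the plan of [11] and [3]. Here the size of a cluster has to be measured by its dimension. The balance between bulk and boundary in Step 1 below resembles the entropy argument for noisy cellular automata in [14].

**Lemma 4.** *For each small $\delta>0$ there is $k_0$ such that the following holds with probability tending to 1. There are sets $B_i$, of diameter at most $\ell^3$ and at mutual distance greater than $3w$, and spaces $U_i$ of linear forms supported on $B_i$ with $\dim U_i\le k_0$, such that $K_{2\delta\ell}(\eta,\cdot)$ depends on $\eta$ only through these forms.*

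*Proof. Step 1: most single-site changes can be cancelled locally.* Consider the marks on $\mathbb Z^d$ during $[-u,0]$, and a cube $V$. Call a configuration $v$ supported in $V$ *absorbed in $V$* if the fresh bits can be chosen so that the trajectory from $v$ stays supported in $V$ and ends at 0. This depends only on the marks that involve sites of $V$.

The trajectory is linear in the initial state and the fresh bits jointly. So the absorbed configurations form a subspace $W_V$ of $\mathbb F_2^V$. Moreover, when $V$ is placed in a large torus, $W_V\subset W(K_u)$, since adding the chosen bits to the random ones preserves their law.

Let $D_V$ be the codimension of $W_V$ in $\mathbb F_2^V$, and let $\Sigma_V:=\{x\in V:e_x\notin W_V\}$, so that $D_V\le|\Sigma_V|$. As $u$ increases, marks act as follows.

- A rerandomization of $x\in V$ replaces $W_V$ by its span with $e_x$.
- A move inside $V$ replaces $W_V$ by its preimage, and does not increase $D_V$.
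- A move crossing the boundary of $V$ increases $D_V$ by at most $k$, since the vectors of $W_V$ vanishing on $S(m)$ remain absorbed.

Let $\partial V$ be the set of sites of $V$ involved in crossing moves. Then
$$
\frac d{du}\mathbb ED_V\le-\mathbb E|\Sigma_V|+\Lambda|\partial V|.
$$
At $u=s$ this gives $\mathbb ED_V\le|V|e^{-s}+\Lambda|\partial V|$, and hence
$$
\int_s^{s+1}\mathbb E|\Sigma_V|\,du\le|V|e^{-s}+2\Lambda|\partial V|.
$$
Given $s$, take $V$ so large that the right side is at most $2|V|e^{-s}$. Then for some $u\in[s,s+1]$, some site belongs to $\Sigma_V$ with probability at most $2e^{-s}$. Translate $V$ so that this site is the origin.

For a time interval of length $u$, call $x$ *bad* if $e_x$ is not absorbed in $x+V$. The chain estimate gives $\mathbb E|I_u(\{x\})|^2\le C(1+u)^{2d}$. By Cauchy–Schwarz we may fix $s$, and with it $u$ and $V$, so that on all large tori
$$
\mathbb E\big[\,|I_u(\{x\})|;\ x\text{ is bad}\,\big]\le e^{-1}.\tag{4.2}
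$$

*Step 2: the kernel depends on a sparse set.* Let $J:=\lfloor\delta\ell/u\rfloor$, and call $[-ju,-(j-1)u]$ the $j$th interval. If $x\in\Sigma(K_{ju})$, then $x$ is bad for the $j$th interval, and its influence set over that interval meets $\Sigma(K_{(j-1)u})$. So for each $x\in\Sigma(K_{Ju})$ there are sites $x=x_J,x_{J-1},\dots,x_0$ such that, in the $j$th interval, $x_j$ is bad and influences $x_{j-1}$.

Let $\Sigma^*$ be the set of $x$ admitting such a sequence with all the connecting chains within distance $w$ of $x$. If the marks are slow, then $\Sigma(K_{Ju})\subset\Sigma^*$. By (4.2) and the independence of the intervals,
$$
\mathbb P(x\in\Sigma^*)\le e^{-J}\le e\,n^{-\delta/u}.
$$
These events are independent for sites at mutual distance greater than $4w$.

Fix an integer $k_1>du/\delta$. The probability that some ball of radius $\ell^2$ contains $k_1$ points of $\Sigma^*$ at mutual distance greater than $4w$ is at most
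$$
n^d\big((2\ell^2+1)^d\,e\,n^{-\delta/u}\big)^{k_1}\to0.
$$
Split $\Sigma^*$ into components $C_i$ by joining points within distance $5w$. A component of diameter greater than $\ell^2$ would contain at least $c\ell$ such separated points in one ball. So with probability tending to 1, all the $C_i$ have diameter at most $\ell^2$.

*Step 3: each component retains boundedly many forms.* At time $-Ju$, let $U_i$ consist of all linear forms supported on $C_i$. Continue backward to time $-2\delta\ell$. At a move $m$, replace each form $\psi$ by $\psi\circ m$. At a rerandomization of $x$, keep only the forms that do not involve $x$.

If the marks are slow, $U_i$ stays supported on the $w$-neighborhood $B_i$ of $C_i$, and these sets have the required diameters and distances. The kernel continues to depend only on the forms in $\bigoplus_iU_i$. This is clear for a move. For a rerandomization it follows from item 1 of Section 3.2, because at most one $U_i$ involves the site in question.

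Finally, $\dim U_i$ never increases. It drops whenever a site involved in $U_i$ is rerandomized, and there are at least $\dim U_i$ such sites. This step lasts for time at least $\delta\ell$. So, given the marks of Step 2, the final dimension is stochastically dominated by a binomial variable with parameters $|C_i|$ and $n^{-\delta}$. For an integer $k_0>d/\delta$, the probability that some final dimension reaches $k_0$ is at most
$$
n^d\big((2\ell^2+1)^dn^{-\delta}\big)^{k_0}\to0.\qquad∎
$$
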